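\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Synthesizing Symmetry Breaking in Concurrent Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Concurrent games, process symmetry, identifiers, randomization, distributed synthesis}

\newcommand{\game}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\states}{\mathsf{S}}
\newcommand{\actions}{\mathsf{Act}}
\newcommand{\topologies}{\mathsf{Top}}
\newcommand{\eve}{\mathtt{Eve}}
\newcommand{\adam}{\mathtt{Adam}}
\newcommand{\entry}{\mathrm{entry}}
\newcommand{\tup}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\maketitle

\begin{abstract}
A distributed protocol is a single program, run by processes that do not know their place in the system. Such processes break symmetry with unique identifiers or with private coins. We determine when such a program can be synthesized, for systems given as concurrent parity games with a public state, an adversarial environment and several possible topologies.

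For any number of processes, we show that it is decidable whether one program wins under every assignment of distinct identifiers from $\nat$, and whether one anonymous randomized program wins almost surely. Both problems are PSPACE-complete when the number of processes is fixed, and the programs can be constructed. In contrast, if the program may depend on a bound on the identifiers, or may fail with an arbitrarily small probability, then the problem is undecidable for two processes and a reachability objective. It becomes decidable again when there is no environment. Finally, for reachability and safety objectives, the existence of a program that is a Nash equilibrium under every assignment of identifiers is decidable when the winners are prescribed, and undecidable when they are not.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Concurrent games on graphs describe systems whose components act simultaneously, and solving such a game yields controllers for the components. Often the components are interchangeable processes, which are plugged into the ports of a system without being told which port they received. Almagor and Guendelman~\cite{AG22} capture this with \emph{multi-topology games} (MTGs), where the players know only that the transition function belongs to a given finite set. A system with $k$ ports gives $k!$ topologies. They prove that the existence of two kinds of equilibria in MTGs is decidable, and ask for symbolic methods for the topologies that arise from symmetry.

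A solution in their setting consists of $k$ strategies, handed to $k$ processes that are fixed in advance. The designer has therefore broken the symmetry before the game starts. A protocol cannot rely on this, since it is one program, run by whichever processes are plugged in. Identical deterministic processes with identical observations behave identically~\cite{Ang80}, and the two classical remedies are \emph{unique identifiers} and \emph{private coins}~\cite{LR81,IR90}. In this work we ask whether protocols that use them can be synthesized.

\begin{example}
\label{xmp:channel}
Two processes share a channel. In every round each of them sends or waits, and their goal is a round in which exactly one sends. Two strategies fixed in advance achieve this at once. With a single program, the answer depends on the channel.

If collisions are harmless, tossing a fair coin in every round wins almost surely. Now suppose that a collision destroys the channel. Then no randomized program wins almost surely: in the first round in which a process may send, both send with positive probability. Identifiers still suffice, as process $x$ can send in round $x$. Drawing $x$ at random from a large range gives a randomized program with small error. \hfill\qed
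\end{example}

With identifiers, the game is an MTG with infinitely many topologies, one for each assignment of identifiers to ports. The set of assignments that remain possible during a play can be an arbitrarily complicated hypergraph, so the usual knowledge construction is infinite. Coins cause the same difficulty, as the past tosses of a process act as an identifier of growing length.

There are four natural synthesis problems, and we settle the decidability of all of them.
\begin{center}
\begin{tabular}{l|l|l}
 & one program & one program for each parameter value\\ \hline
identifiers & from $\nat$: \textbf{decidable} & from $\{1,\ldots,N\}$, for every $N$: \textbf{undecidable}\\
coins & error $0$: \textbf{decidable} & error $\varepsilon$, for every $\varepsilon>0$: \textbf{undecidable}
\end{tabular}
\end{center}
Our main result is the left column (\cref{thm:main}). It holds for any number $k$ of processes and any parity objective. The reason behind it is that in a game with $n$ states, a program never needs to divide the processes into more than $kn+1$ classes at a time. The right column (\cref{thm:undec}) holds for two processes, even though everything they observe during the play is common to both. It needs an adversary, and both of its problems are decidable in closed systems (\cref{thm:closed}). We then apply both columns to the greedy equilibria of~\cite{AG22} (\cref{thm:NE}).

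\subparagraph*{Related Work}
Besides~\cite{AG22}, the closest works are by Ehlers and Finkbeiner~\cite{EF17} on symmetric synthesis, and by Bouyer, Markey and Vester~\cite{BMV17} on symmetric equilibria. There the processes are deterministic, and symmetry is broken only by differences in what they observe. In the parameterized games of Bertrand et al.~\cite{BBM20,BBLM25}, the number of agents is unknown, but each agent knows its position. Brice et al.~\cite{BHMST26a,BHMST26b} study teams with private coins, where almost-sure and limit-sure reachability are NP-complete. Their agents have individual strategies, their games are stochastic, and their opponent does not see the current actions. To our knowledge, none of the four problems above had been classified.

Distributed synthesis is undecidable when processes keep receiving incomparable information~\cite{PR90,FS05}. In our undecidability result, the only private input of a process is its identifier, and the only promise is that the identifiers differ. The power of identifiers and coins has been studied at length for specific tasks and models. Examples are naming on shared channels~\cite{CDT17,ZCY26} and local decision, where a bound on the identifiers is also known to matter~\cite{FGKS13}.

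We use several known ideas: the knowledge construction~\cite{Rei84}, the fact that knowledge about a fixed hidden parameter only improves~\cite{RS14,BBM19}, recursion on sets of states as in Zielonka's algorithm~\cite{Zie98}, and Ramsey's theorem applied to identifiers~\cite{FL87,NS95}.

\subparagraph*{Paper organization}
\cref{sec:prelim} fixes notation, and \cref{sec:programs} defines the four problems. \cref{sec:dec} proves the main result, and \cref{sec:undec} proves undecidability. \cref{sec:NE} treats equilibria, and \cref{sec:discussion} discusses extensions and limitations. Closed systems are handled in \cref{apx:closed}.

\section{Preliminaries}
\label{sec:prelim}
We write $\nat=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$. Let $\states$ and $\actions$ be finite sets of states and actions. A \emph{strategy} is a function $f:\states^+\to\actions$, and a \emph{profile} is a tuple $\vec f=(f_1,\ldots,f_k)$ of strategies. As in~\cite{AG22}, strategies see states but not the actions of others. The \emph{continuation} of $f$ after a history $hs$ maps each history $h'$ that starts in $s$ to $f(hh')$.

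An infinite sequence of states satisfies the \emph{parity objective} $\Omega:\states\to\{0,\ldots,d\}$ if the least priority that occurs infinitely often is even. A \emph{reachability} objective asks to visit a given set of states, and a \emph{safety} objective asks to avoid one. Finite turn-based parity games are determined, and the winner has a positional winning strategy~\cite{Zie98}.

A \emph{concurrent game} with $k$ ports has an initial state $s_0$, a transition function $\delta:\states\times\actions^k\to\states$, and an objective $\alpha_p$ for each port $p\in[k]$. A profile determines one outcome. It is a \emph{Nash equilibrium} (NE) if no port that loses in this outcome can win by changing only its own strategy.

\section{Programs for Multi-Topology Games}
\label{sec:programs}
An \emph{open MTG} is a tuple $\game=\tup{k,\states,s_0,\actions,\topologies,(\Delta_t)_{t\in\topologies},\Omega}$. Here $\topologies$ is a finite set of topologies, each $\Delta_t:\states\times\actions^k\to2^\states\setminus\{\emptyset\}$ is given as a table, and $\Omega$ is a parity objective common to all processes. One topology $t$ is in force throughout. In each round the process at port $j$ chooses an action $a_j$, and the environment then chooses the next state in $\Delta_t(s,\vec a)$. Thus a \emph{play} of $\vec f$ in $t$ is a sequence $s_0s_1\cdots$ with $s_{i+1}\in\Delta_t(s_i,\vec f(s_0\cdots s_i))$. It is \emph{winning} if it satisfies $\Omega$. We call $\game$ \emph{closed} if every $\Delta_t(s,\vec a)$ is a singleton.

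A process is told neither $t$ nor its port. The environment knows $t$ and sees all actions: an \emph{environment strategy} maps the states and action profiles so far, including the current profile, to a legal successor.

\subsection{Solution Concepts}
\subparagraph*{Identifiers}
An \emph{identifier program} is a family $(f_x)_{x\in\nat}$ of strategies. It is \emph{winning} if for all distinct $x_1,\ldots,x_k$, every play of $(f_{x_1},\ldots,f_{x_k})$ in every topology is winning. An \emph{$N$-bounded program} is defined in the same way, with $[N]$ in place of $\nat$. The problem \textsc{Id} asks whether $\game$ has a winning identifier program. The problem \textsc{BoundedId} asks whether it has a winning $N$-bounded program for every $N$.

\subparagraph*{Coins}
A \emph{randomized program} is a Borel probability measure $\mu$ on strategies, from which the $k$ processes draw independently. This covers processes that toss coins as they go and remember the results, since all coins can be tossed in advance. The \emph{value} of $\mu$ is the infimum, over topologies and environment strategies, of the probability that the play is winning. The problem \textsc{LasVegas} asks whether some program has value $1$. The problem \textsc{MonteCarlo} asks whether the supremum of the values is $1$.

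\subsection{Scenarios and Bounded Programs}
Let $V$ be a finite set of \emph{roles}. A \emph{scenario} over $V$ is a tuple $(t,v_1,\ldots,v_k)\in\topologies\times V^k$. It states that the topology is $t$ and that the process at port $j$ has role $v_j$. A \emph{colouring} is a map $c:V\to\actions$. If the possible scenarios form a set $L$, the processes act according to $c$, and the state changes from $s$ to $s'$, then the scenarios that remain possible are
\[
L[s,c,s']=\{(t,v_1,\ldots,v_k)\in L\mid s'\in\Delta_t(s,c(v_1),\ldots,c(v_k))\}.
\]
Let $K_N$ be the set of scenarios over $[N]$ in which no role is repeated.

\begin{lemma}
\label{lem:MC}
For a given $N\ge k$, it is decidable whether $\game$ has a winning $N$-bounded program. The problems \textsc{BoundedId} and \textsc{MonteCarlo} have the same positive instances.
\end{lemma}
\begin{proof}
Consider the following finite parity game, starting in $(s_0,K_N)$. In position $(s,L)$, $\eve$ chooses a colouring $c$ of $[N]$. Then $\adam$ chooses $s'$ with $L[s,c,s']\ne\emptyset$, and the game moves to $(s',L[s,c,s'])$. $\eve$ wins if the states satisfy $\Omega$. A strategy of $\eve$ amounts to a colouring for each history, that is, to an $N$-bounded program. Along a play the sets $L$ decrease and are nonempty, so they have a common element. Hence the plays of the strategy are exactly the plays of the program, which proves the first claim.

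Given a winning $N$-bounded program, drawing an identifier uniformly from $[N]$ has value at least $1-k^2/N$. Conversely, suppose that for some $N$ there is no such program. Then $\adam$ has a winning strategy. Given $\mu$, draw $g_1,\ldots,g_N$ independently from $\mu$, and let $\adam$ play against this $N$-bounded program. The play violates $\Omega$, and some scenario remains in $L$ forever. So a fixed scenario $(t,\vec x)$ remains forever with probability at least $1/|K_N|$. By averaging, we can fix the strategies $g_y$ for $y$ outside $\vec x$ while keeping this bound.

Now regard $g_{x_1},\ldots,g_{x_k}$ as the draws of the real processes in topology $t$. The environment sees their actions and knows the other $g_y$. It therefore knows the colouring, and can copy the moves of $\adam$ as long as they are legal. Thus $\mu$ has value at most $1-1/|K_N|$.
\end{proof}

\section{Existence of Identifier and Las Vegas Programs is Decidable}
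\label{sec:dec}
\begin{theorem}
\label{thm:main}
The problems \textsc{Id} and \textsc{LasVegas} are decidable in space polynomial in $|\game|$ and $(k|\states|+1)^k$. For every fixed $k$ they are PSPACE-complete. On positive instances a winning program can be constructed: for \textsc{Id} an algorithm that reads the identifier and the history, and for \textsc{LasVegas} a finite-state machine with private random choices.
\end{theorem}
We treat the two problems together, and call them the two \emph{modes}. After an overview in \cref{sec:overview}, we generalize the problem in \cref{sec:regions}, characterize its solution in \cref{sec:obstructions}, and derive the algorithm in \cref{sec:algorithm}.

\subsection{Overview of the Proof}
\label{sec:overview}
We enlarge a set $U$ of states at which the game is declared won. The question at each stage is whether the processes can win from \emph{some} state outside $U$. To answer it, we single out $k$ processes and give them fresh roles. If these are the processes at the ports, they should win. If they are not, the play should eventually reveal this, without a loss on the way. The fresh roles can then be discarded, and another $k$ processes tried.

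Between such attempts the processes must travel to suitable states. Each trip is an instance of the same problem with a larger set $U$. Hence the recursion has depth at most $|\states|$, and each level adds only $k$ roles.

\subsection{Winning Regions}
\label{sec:regions}
For use in \cref{sec:NE}, we allow two more features in this section. First, $\Delta_t(s,\vec a)$ may be empty, in which case the play ends in a \emph{deadlock}. Second, only some topologies, called \emph{live}, impose $\Omega$. For $U\subseteq\states$, a play in $t$ is \emph{$U$-winning} if it visits $U$, or if it is infinite and, in case $t$ is live, satisfies $\Omega$. In \cref{thm:main}, all topologies are live and there are no deadlocks.

Let $K$ be a set of scenarios over $V$. We define $W_U(K)\subseteq\states$ in each mode.
\begin{description}
\item[Identifiers.] An \emph{instance} of $(t,\vec v)$ is a tuple $\vec x\in\nat^k$ such that the pairs $(v_j,x_j)$ are distinct. We put $s\in W_U(K)$ if there are strategies $(f_{v,x})_{v\in V,x\in\nat}$ such that, for every $(t,\vec v)\in K$ and every instance $\vec x$, all plays of $(f_{v_j,x_j})_{j\in[k]}$ in $t$ from $s$ are $U$-winning.
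\item[Coins.] We put $s\in W_U(K)$ if there are measures $(\mu_v)_{v\in V}$ such that, for every $(t,\vec v)\in K$ and every environment strategy, the play in $t$ from $s$ is almost surely $U$-winning when the ports draw independently from $\mu_{v_1},\ldots,\mu_{v_k}$.
\end{description}
In either mode, our task is to decide whether $s_0\in W_\emptyset(\topologies\times\{*\}^k)$, where $*$ is a single role.

The set $W_U(K)$ contains $U$, grows with $U$, and shrinks as $K$ grows. Moreover,
\begin{equation}
\label{eq:closure}
u\in W_U(K)\quad\Longrightarrow\quad W_{U\cup\{u\}}(K)=W_U(K).
\end{equation}
Indeed, the processes can follow a program for $U\cup\{u\}$, and at the first visit to $u$ switch to a program that wins from $u$, using fresh coins. For $U\ne\states$ define
\[
W^+_U(K)=\bigcap_{u\in\states\setminus U}W_{U\cup\{u\}}(K).
\]
Then $W_U(K)\subseteq W^+_U(K)$, and by~\eqref{eq:closure} equality holds whenever $W_U(K)\ne U$. So, apart from recursion on $U$, all we need is a test for $W_U(K)=U$.

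\subsection{Obstructions}
\label{sec:obstructions}
Fix a mode and a set $U\ne\states$.

\subparagraph*{Splitting roles}
Call a scenario live if its topology is live. The \emph{pivots} of $K$ are its live scenarios if it has any, and all its scenarios otherwise. Given a pivot $\theta=(t,v_1,\ldots,v_k)$, add fresh roles $r_1,\ldots,r_k$ to $V$. Let $\pi$ map $r_j$ to $v_j$ and fix $V$ pointwise. With coins, define
\[
K^\theta=\{(t',w_1,\ldots,w_k)\mid(t',\pi(w_1),\ldots,\pi(w_k))\in K\}.
\]
With identifiers, keep in $K^\theta$ only the scenarios in which no fresh role occurs twice. This is the only point at which the two algorithms differ. In both modes $K^\theta$ contains $\theta^*=(t,r_1,\ldots,r_k)$.

\subparagraph*{The probe game}
For a nonempty set $L$ of scenarios, the game $\Lambda(U,L)$ is played on $\states\setminus U$. In state $s$, $\eve$ chooses a colouring $c$. She loses at once if $c$ causes a deadlock at $s$ in some scenario of $L$. Otherwise, $\adam$ chooses $s'$ such that $L'=L[s,c,s']$ is nonempty.
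\begin{itemize}
\item If $s'\in U$, then $\eve$ wins.
\item If $s'\notin U$ and $L'\ne L$, the game stops, and $\eve$ wins if and only if $s'\in W^+_U(L')$.
\item If $s'\notin U$ and $L'=L$, the game continues from $s'$.
\end{itemize}
$\eve$ wins an infinite play if it satisfies $\Omega$ or if $L$ has no live scenario. This is a finite parity game. We say that $L$ is \emph{stuck} if $\eve$ wins it from no state of $\states\setminus U$. An \emph{obstruction} for $(U,K)$ is a stuck set $L$ with $\theta^*\in L\subseteq K^\theta$ for some pivot $\theta$.

\begin{lemma}
\label{lem:sound}
If $(U,K)$ has an obstruction, then $W_U(K)=U$.
\end{lemma}
\begin{proof}
Let $s\in W_U(K)\setminus U$, let $\theta$ be a pivot, and let $\theta^*\in L\subseteq K^\theta$. We show that $\eve$ wins $\Lambda(U,L)$ from $s$. Note that if $L$ has a live scenario then so does $K$, and hence $\theta$ is live.

\emph{Identifiers.} Let $(f_{v,x})$ witness $s\in W_U(K)$. $\eve$ maintains a set $I_w$ of identifiers for each role $w$. Initially $I_{r_j}=\{j\}$, and $I_v=\{k+1,k+2,\ldots\}$ for $v\in V$. After a history $h$, she sets $c(r_j)=f_{\pi(r_j),j}(h)$. For $v\in V$, she lets $c(v)$ be an action that equals $f_{v,x}(h)$ for infinitely many $x\in I_v$, and removes all other $x$ from $I_v$.

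Let $(t,\vec w)\in L$. Since the sets $I_v$ are infinite and no fresh role is repeated, we can always choose $x_j\in I_{w_j}$ so that the pairs $(w_j,x_j)$ are distinct. For every such choice the pairs $(\pi(w_j),x_j)$ are also distinct, so $\vec x$ is an instance of $(t,\pi(\vec w))\in K$. The processes of this instance have so far acted according to the colourings of $\eve$. So the current history, which avoids $U$, is a prefix of one of their plays. In particular, $\eve$ never causes a deadlock.

Suppose the game stops in $s'\notin U$ with $L'\ne L$. Give role $v\in V$ the continuations of the strategies $f_{v,x}$ for $x\in I_v$, renumbered by $\nat$. Give role $r_j$ the continuation of $f_{\pi(r_j),j}$ for every identifier. By the previous paragraph, this family witnesses $s'\in W_U(L')\subseteq W^+_U(L')$, so $\eve$ wins.

Suppose the play is infinite. As $\theta^*\in L$, it is a play of the instance $(1,\ldots,k)$ of $\theta$, and it avoids $U$. If $L$ has a live scenario, then $\theta$ is live and the play satisfies $\Omega$. So $\eve$ wins.

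\emph{Coins.} Let $(\mu_v)$ witness $s\in W_U(K)$, and suppose that $\adam$ has a winning strategy from $s$. For each role $w$, draw one strategy $g_w$ from $\mu_{\pi(w)}$, independently. Let $\adam$ play against the colourings $w\mapsto g_w(h)$. This gives a random play of $\Lambda(U,L)$, which he wins. There are countably many finite plays, so one of two cases holds.

In the first case, some finite play has positive probability. Let its colourings be $c_0,\ldots,c_m$, chosen in the states $q_0=s,q_1,\ldots,q_m$. Let $B_w$ be the set of strategies $f$ with $f(q_0\cdots q_i)=c_i(w)$ for all $i\le m$. Then $\mu_{\pi(w)}(B_w)>0$ for every $w$. Take $(t,\vec w)\in L$, and run the program in the scenario $(t,\pi(\vec w))\in K$. With positive probability, every port $j$ draws a strategy in $B_{w_j}$. Conditioned on this event the draws remain independent, and the environment can produce $q_0\cdots q_m$. Hence $c_m$ causes no deadlock.

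So the finite play stops in some $s'\notin U$ with $L'\ne L$. If $(t,\vec w)\in L'$, the environment can also produce $s'$, after which the conditioned processes still win almost surely. Therefore the laws of the continuations under $\mu_{\pi(w)}(\,\cdot\mid B_w)$ witness $s'\in W_U(L')\subseteq W^+_U(L')$. Then $\eve$ wins this play, a contradiction.

In the second case, the play is almost surely infinite. Since $\adam$ wins it, $\theta$ is live, and the play avoids $U$ and violates $\Omega$. By Fubini's theorem, we can fix $(g_v)_{v\in V}$ so that this holds for almost all $g_{r_1},\ldots,g_{r_k}$. The latter are distributed as the draws of the ports in scenario $\theta$. In that scenario the environment sees their actions and knows the fixed $g_v$, so it can follow $\adam$. His moves are legal, because $\theta^*\in L$ and $L$ never changes. The program thus loses almost surely, a contradiction.
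\end{proof}

\begin{lemma}
\label{lem:complete}
If $(U,K)$ has no obstruction, then $W_U(K)\ne U$.
\end{lemma}
\begin{proof}
If $K=\emptyset$ then $W_U(K)=\states$, so assume $K\ne\emptyset$. For each pivot $\theta$ and each $L$ with $\theta^*\in L\subseteq K^\theta$, fix a state $\entry(\theta,L)\notin U$ and a positional strategy with which $\eve$ wins $\Lambda(U,L)$ from it.

Fix a sequence $\theta_1,\theta_2,\ldots$ of pivots. With coins, it cycles through all pivots. With identifiers, each $\theta_i$ comes with an instance, and every pair of a pivot and one of its instances appears. We describe a program that wins from $\entry(\theta_1,K^{\theta_1})$. Its behaviour after a visit to $U$ is irrelevant.

\subparagraph*{The program}
The program runs in phases, and phase $i$ starts in $\entry(\theta_i,K^{\theta_i})$. At its start, a process with role $v$ takes a \emph{temporary role} in $\pi^{-1}(v)$, where $\pi$ is the map of $\theta_i$. With coins, it chooses one uniformly at random. With identifiers, write $\theta_i=(t,\vec v)$ and let $\vec x$ be the attached instance. The process with role $v_j$ and identifier $x_j$ takes $r_j$, and every other process keeps its role. All processes set $L=K^{\theta_i}$ and alternate between two steps.
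\begin{enumerate}
\item \emph{Probe.} The current state is $\entry(\theta_i,L)$. Follow the strategy of $\eve$ in $\Lambda(U,L)$, each process playing the colour of its temporary role. When a transition yields $L'\ne L$, replace $L$ by $L'$ and go to step 2.
\item \emph{Transfer.} Let $u=\entry(\theta_i,L)$ if $\theta_i^*\in L$, and $u=\entry(\theta_{i+1},K^{\theta_{i+1}})$ otherwise. Since $\eve$ won the probe, the current state is in $W^+_U(L)\subseteq W_{U\cup\{u\}}(L)$. Run a program that witnesses this until the state is $u$, leaving $L$ unchanged. Each process uses its temporary role, and its own identifier or fresh coins. Then go to step 1 if $\theta_i^*\in L$, and start phase $i+1$ otherwise.
\end{enumerate}
The phase, the step and the set $L$ are determined by the history of states, so all processes agree on them. Every probe takes at least one round.

\subparagraph*{Correctness}
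Run the program in a scenario $\theta\in K$ against an environment strategy, and with identifiers also fix an instance. In each phase, the topology and the temporary roles at the ports form the \emph{actual scenario}. It belongs to $K^{\theta_i}$: it projects to $\theta$, and with identifiers each fresh role is taken by at most one process. It is never removed from $L$, as every observed transition is possible in it.

Consequently, a probe follows a play of $\Lambda(U,L)$ that $\eve$ wins. It does not deadlock, and if it lasts forever, then $\Omega$ holds or the topology is not live. A transfer runs a program for $L$ in a scenario of $L$. With identifiers it runs on an instance, since the pairs of temporary role and identifier have distinct projections. So the transfer reaches $u$, or the play is $U$-winning. With coins this holds almost surely for all transfers together, as they use fresh coins and can start in only countably many ways.

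Each completed probe shrinks $L$, so a phase has finitely many steps. It remains to consider plays with infinitely many phases. These are infinite, so they are $U$-winning if $\theta$ is not live. Suppose that $\theta$ is live, and hence a pivot. A phase $i$ whose actual scenario is $\theta_i^*$ never ends, since $\theta_i^*$ stays in $L$. With identifiers, this is the case for the phase devoted to $\theta$ and the fixed instance. With coins, imagine the temporary roles of all phases drawn in advance. For each of the infinitely many $i$ with $\theta_i=\theta$, the ports draw $r_1,\ldots,r_k$ with probability at least $(k+1)^{-k}$, independently for different $i$. So almost surely this happens for some $i$. Thus there are finitely many phases, surely with identifiers and almost surely with coins.
\end{proof}

\subsection{The Algorithm}
\label{sec:algorithm}
\begin{proof}[Proof of \cref{thm:main}]
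We have $W_\states(K)=\states$. For $U\ne\states$, \cref{lem:sound,lem:complete} give
\begin{equation}
\label{eq:recursion}
W_U(K)=\begin{cases}U&\text{if $(U,K)$ has an obstruction,}\\ W^+_U(K)&\text{otherwise.}\end{cases}
\end{equation}
To search for an obstruction, enumerate the pivots, the sets $L$, and the positional strategies of $\eve$. Checking a positional strategy is a problem on a graph with $|\states|$ vertices, given the values $W^+_U(L')$, which we compute recursively.

Every recursive call enlarges $U$ and adds at most $k$ roles. The depth is therefore at most $|\states|$, and there are at most $k|\states|+1$ roles. Each level stores a constant number of sets of scenarios, of at most $|\topologies|(k|\states|+1)^k$ bits each, and polynomially many further bits. This gives the space bound.

The programs are built along the same recursion, using \cref{lem:complete} and~\eqref{eq:closure}. With coins, a process stores the phase number modulo the number of pivots, the step, $L$, its roles, and the state of the current transfer program. By induction this is finite memory.

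For the lower bound, we use generalized reachability games. These are turn-based games in which $\eve$ must visit each of the given sets $F_1,\ldots,F_m$, and deciding their winner is PSPACE-complete~\cite{FH10}. We may assume that the initial vertex is in no $F_i$. Let port~1 make the moves of $\eve$, and let the environment make those of $\adam$. In topology $i$, redirect every transition into $F_i$ to a sink $\top$, which the processes must reach. If $\eve$ wins, all processes can use her strategy. Otherwise, against every strategy of port 1, the winning strategy of $\adam$ avoids some $F_i$, and this gives a losing play in topology $i$. Against a randomized program, this happens with positive probability for some fixed $i$.
\end{proof}

\begin{remark}[Coins can be replaced by identifiers]
\label{rmk:hierarchy}
By downward induction on $U$ in~\eqref{eq:recursion}, each region $W_U(K)$ for coins is contained in the one for identifiers. Indeed, with identifiers $K^\theta$ is smaller and the probe games are easier for $\eve$, so an obstruction for identifiers is also one for coins. Hence \textsc{LasVegas} implies \textsc{Id}. The converse fails by \cref{xmp:channel}.
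\end{remark}

\section{Existence of Bounded and Monte Carlo Programs is Undecidable}
\label{sec:undec}
\begin{theorem}
\label{thm:undec}
The problems \textsc{BoundedId} and \textsc{MonteCarlo} are $\Pi^0_1$-complete, already for two ports, one topology and a reachability objective.
\end{theorem}
By \cref{lem:MC}, the two problems coincide and are in $\Pi^0_1$. We prove hardness for \textsc{BoundedId}.

With two ports, the pairs of identifiers that remain possible form a finite digraph. We build a game in which the processes can force the removal of an edge whenever this digraph has a local defect. We first describe the defects, so that digraphs without them encode periodic tilings. We then construct the game.

\subsection{Tiling Digraphs}
A \emph{tiling system} consists of a finite set $T$ and relations $R_1,R_2\subseteq T^2$. A \emph{periodic tiling} is a map $\tau:(\mathbb Z/m\mathbb Z)^2\to T$, for some $m\ge1$, such that $(\tau(p),\tau(p+e_i))\in R_i$ for all $p$ and both unit vectors $e_i$. The existence of a periodic tiling is $\Sigma^0_1$-complete~\cite{GK72,BGG97}. We name the tiles so that $T=\{4,\ldots,M\}$.

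By a \emph{digraph} we mean a nonempty finite set of ordered pairs of distinct elements. Its vertices are the endpoints of these edges, so no vertex is isolated. Write $x\approx y$ if $x=y$ or both $(x,y)$ and $(y,x)$ are edges. Consider the following condition.
\begin{description}
\item[(T1)] Every two distinct vertices are joined in at least one direction, $\approx$ is an equivalence relation, and its classes, called \emph{cells}, have at most $M$ vertices.
\end{description}
Under (T1), for cells $A\ne B$ and $i\in\{1,2\}$, write $A\to_iB$ if some vertex of $B$ receives exactly $i$ edges from $A$. A \emph{tiling digraph} satisfies (T1) and two further conditions.
\begin{description}
\item[(T2)] Every cell has at least $4$ vertices. If $A\to_iB$, then $(|A|,|B|)\in R_i$. If $A\to_iB$ and $A\to_iB'$, then $B=B'$. If $A\to_1B\to_2D$ and $A\to_2C\to_1D'$, then $D=D'$.
\item[(T3)] For every cell $A$ and $i\in\{1,2\}$ there is a cell $B$ with $A\to_iB$.
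\end{description}

\begin{lemma}
\label{lem:tiling}
There is a tiling digraph if and only if there is a periodic tiling.
\end{lemma}
\begin{proof}
In a tiling digraph, $\to_1$ and $\to_2$ are commuting functions $\phi_1,\phi_2$ on the finite set of cells. Choose $m\ge1$ with $\phi_i^{2m}=\phi_i^m$ for both $i$, and a cell $A$. Then $\tau(a,b)=|\phi_1^{m+a}\phi_2^{m+b}(A)|$, for $0\le a,b<m$, is a periodic tiling.

Conversely, let $\tau$ be a periodic tiling. By repeating it, we may assume $m\ge3$. For each position $p$, take a set $A_p$ of $\tau(p)$ vertices, with edges in both directions between any two of them. For $q=p+e_i$, direct all edges between $A_q$ and $A_p$ towards $A_p$, and then reverse $i$ of them at one vertex of $A_q$. As $m\ge3$, no pair of cells is treated twice. Join each remaining pair of cells completely in one direction.

For $q=p+e_i$, one vertex of $A_q$ receives $i$ edges from $A_p$ and the others receive none. Every vertex of $A_p$ receives at least $|A_q|-1\ge3$ edges from $A_q$. Between other cells these numbers are $0$ or at least $4$. So $A_p\to_iA_q$ holds exactly when $q=p+e_i$, and (T1)--(T3) follow.
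\end{proof}

Let $P$ be a digraph with vertex set $V(P)$, and let $\cX$ be a set of pairs $(I,O)$ of subsets of $V(P)$. Given a copy of $P$ in a digraph $E$, a vertex $y$ outside the copy \emph{matches} $(I,O)$ if it has an edge from every vertex of $I$ and an edge to every vertex of $O$. We say that $(P,\cX)$ \emph{occurs} in $E$ if $E$ has an induced copy of $P$ such that no outside vertex matches a member of $\cX$.

Let $\cX_P=\{(\{x\},\{x\})\mid x\in V(P)\}$. The \emph{defects} are the following pairs, where $P$ ranges over the digraphs with at most $5M$ vertices, up to isomorphism:
\begin{enumerate}
\item $(P,\emptyset)$, if $P$ violates (T1);
\item $(P,\cX_P)$, if $P$ satisfies (T1) and violates (T2);
\item $(P,\ \cX_P\cup\{(I,V(P)\setminus I)\mid I\subseteq V(P),\ |I|=i\})$, if $P$ is a single cell with size in $T$ and $i\in\{1,2\}$.
\end{enumerate}
This list is finite and computable.

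\begin{lemma}
\label{lem:defects}
A digraph $E$ is a tiling digraph if and only if no defect occurs in it.
\end{lemma}
\begin{proof}
Condition (T1) passes to induced subgraphs. A violation of it is witnessed by two nonadjacent vertices together with a neighbour of each, by three vertices on which $\approx$ is not transitive, or by $M+1$ equivalent vertices. So (T1) holds if and only if no defect of the first kind occurs.

Assume (T1). No outside vertex matches a member of $\cX_P$ exactly when the copy of $P$ is a union of whole cells. In that case the sizes of these cells and the relations $\to_i$ among them are the same in $P$ and in $E$. A violation of (T2) involves at most five cells, and if their union is a single vertex we add another cell. So (T2) holds if and only if no defect of the second kind occurs.

Assume (T2) as well. A vertex $y$ outside a cell $A$ is joined to each vertex of $A$ in exactly one direction. So $y$ matches some $(I,A\setminus I)$ with $|I|=i$ exactly when it receives $i$ edges from $A$. Thus (T3) holds if and only if no defect of the third kind occurs.
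\end{proof}

\subsection{Reduction to a Two-Port Game}
\subparagraph*{Game construction}
For each defect $D=(P,\cX)$ we define a directed graph $H_D$, which has loops. Its vertices are those of $P$, called \emph{marks}, and the \emph{claims}. A claim is a pair $(I,O)$ of subsets of $V(P)$ such that no $(I',O')\in\cX$ has $I'\subseteq I$ and $O'\subseteq O$. The edges between marks are those of $P$, and we call them \emph{special}. A claim $(I,O)$ has an edge from each mark in $I$ and an edge to each mark in $O$. Every ordered pair of claims, equal or not, is an edge. Let $H$ be the disjoint union of the graphs $H_D$.

The game $\cA$ has two ports and one topology, and its actions are the vertices of $H$. It has an initial state, a state $p_e$ for each special edge $e$ of $H$, and sinks $\top$ and $\bot$. The objective is to reach $\top$. From every non-sink state $s$,
\[
\Delta(s,a_1,a_2)=\begin{cases}
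\{\top\}\cup\{p_e\mid e\text{ special in }H_D,\ e\ne(a_1,a_2)\}&\text{if $(a_1,a_2)$ is an edge of $H_D$,}\\
\{\bot\}&\text{if it is not an edge of $H$.}
\end{cases}
\]
In words, the processes must play an edge. To keep the game going, the environment must then name a special edge of the same $H_D$ that they did not play.

\begin{lemma}
\label{lem:A}
The game $\cA$ has a winning $N$-bounded program for every $N$ if and only if there is no tiling digraph.
\end{lemma}
\begin{proof}
Suppose there is no tiling digraph, and let $N\ge2$. The processes maintain a digraph $E$ that is determined by the history and contains the actual pair of identifiers $(x_1,x_2)$. Initially $E$ consists of all pairs of distinct elements of $[N]$.

By \cref{lem:defects}, some defect $D=(P,\cX)$ occurs in $E$. The processes select an occurrence by a fixed rule. A process whose identifier lies in the copy of $P$ plays its mark. Any other process plays the pair $(I,O)$ of its in-neighbours and out-neighbours in the copy. This is a claim, since the process matches no member of $\cX$. As $(x_1,x_2)\in E$, the two actions form an edge of $H_D$. So the next state is $\top$ or some $p_e$. In the latter case, $e$ corresponds to an edge of the copy other than $(x_1,x_2)$, and the processes delete this edge from $E$. Hence $\top$ is reached within $N^2$ rounds.

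Conversely, let $E$ be a tiling digraph with vertex set $[N]$, and suppose that some $N$-bounded program is winning. We build a play that avoids both sinks and is a play of every pair in $E$, which is a contradiction. Given the history so far, let $c(x)$ be the next action of identifier $x$. Since no pair may reach $\bot$, the map $c$ sends edges of $E$ to edges of $H$. By (T1), its image lies in one graph $H_D$, say with $D=(P,\cX)$. Also by (T1), every mark has at most one preimage, because marks have no loops.

Suppose that every special edge of $H_D$ is the image of an edge of $E$. As $P$ has no isolated vertices, every mark then has exactly one preimage, and these preimages induce a copy of $P$. Every other vertex $y$ plays a claim $(I,O)$. Its in-neighbours in the copy lie in $I$ and its out-neighbours lie in $O$, so $y$ matches no member of $\cX$. Thus $D$ occurs in $E$, contrary to \cref{lem:defects}. So some special edge $e$ of $H_D$ is played by no pair in $E$, and we extend the history by $p_e$.
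\end{proof}

\cref{lem:tiling,lem:A} complete the proof of \cref{thm:undec}. The choices of the environment are essential to it, as the following result shows. The proof is in \cref{apx:closed}.

\begin{theorem}
\label{thm:closed}
The problems \textsc{BoundedId} and \textsc{MonteCarlo} are decidable for closed games, with any number of ports and topologies.
\end{theorem}

\section{Existence of Equilibrium Programs}
\label{sec:NE}
Consider now a concurrent game in which each port has its own objective. An identifier program is an \emph{equilibrium program} if $(f_{x_1},\ldots,f_{x_k})$ is an NE for all distinct $x_1,\ldots,x_k$. In the terms of~\cite{AG22}, every $k$ processes form a greedy NE of the MTG whose topologies are the $k!$ assignments to ports.

\begin{theorem}
\label{thm:NE}
For concurrent games with reachability and safety objectives, the following hold.
\begin{enumerate}
\item Given $Q\subseteq[k]$, it is decidable whether there is an equilibrium program under which the set of winning ports is always $Q$. For fixed $k$ this is in PSPACE.
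\item It is undecidable whether there is an equilibrium program, already for $k=4$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of item 1]
We build an open MTG with a topology for each port $p$. If $p\in Q$, its only successor on $(s,\vec a)$ is $\delta(s,\vec a)$, and its requirement is $\alpha_p$. If $p\notin Q$, its successors are the states $\delta(s,\vec a')$ where $\vec a'$ agrees with $\vec a$ outside $p$, and its requirement is the complement of $\alpha_p$. A program is as desired if and only if, for every assignment of identifiers, all plays in each topology meet its requirement.

Each requirement asks to reach or to avoid a set $F$. By adding a new initial state, we may assume $s_0\notin F$. To require reaching $F$, make the topology live and replace its successors in $F$ by a new sink $\top$. To require avoiding $F$, make the topology non-live and replace each successor set that meets $F$ by $\emptyset$. Give $\top$ priority $0$ and all other states priority $1$. The algorithm of \cref{sec:algorithm} now applies.
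\end{proof}

For item 2, we use the fact that the winners may depend on the identifiers. We arrange that a deviation needs to be punished only when one port holds an upper bound on the identifiers at two others. The opening move is the usual matching-pennies device for excluding unwanted equilibria.

\begin{proof}[Proof of item 2]
Extend $\cA$ by states $\mathit{start}$ (initial), $\mathit{elect}$ and $\mathit{wait}$, and by sinks $z$ and $z'$. An action has a separate component for each kind of choice below.
\begin{itemize}
\item In $\mathit{start}$, ports 1 and 4 choose bits. Equal bits lead to $\mathit{elect}$, and different bits to $\mathit{wait}$.
\item In $\mathit{elect}$, ports 1, 2 and 3 choose \emph{in}, \emph{out} or \emph{veto}. A veto leads to $z$. Otherwise, if exactly one of them is in, it is \emph{elected}, and the game moves to $z$ if it is port 3 and to $z'$ if not. In all other cases the game stays in $\mathit{elect}$.
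\item In $\mathit{wait}$, port 3 chooses whether to stay or to enter $\cA$.
\item In $\cA$, ports 1 and 2 act as before, and port 4 chooses the successor. An illegal choice is replaced by a fixed legal one.
\end{itemize}
Port 1 wants to reach $\{z,z'\}$, port 4 wants to avoid $\{z,\top\}$, and ports 2 and 3 always win. By \cref{lem:tiling,lem:A}, it suffices to show that an equilibrium program exists if and only if $\cA$ has a winning $N$-bounded program for every $N$.

Suppose it has. Process $x$ chooses bit $0$. In $\mathit{elect}$ it is in for $x$ rounds and out afterwards, and it leaves $\mathit{wait}$ in the $x$-th round there. If $\cA$ is entered after $N$ rounds in $\mathit{wait}$ and $x\le N$, it follows a fixed winning $N$-bounded program. In the outcome, the largest identifier among ports 1, 2 and 3 is elected. So only port 4 can lose, and only when this identifier is at port 3. Its only way to change the outcome is to enter $\mathit{wait}$. Then $N$ exceeds the identifiers at ports 1 and 2, so $\top$ is reached and port 4 still loses.

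Conversely, fix an equilibrium program. Port 1 can always win by matching the bit of port 4 and vetoing. So every outcome enters $\mathit{elect}$, and every election ends. Its duration and result depend only on the set of three identifiers taking part. The result is a veto, or the election of the smallest, the middle or the largest identifier. By Ramsey's theorem, there is an infinite $Y\subseteq\nat$ all of whose triples have the same one of these four results.

This result is not ``middle''. Suppose otherwise, and let $d(a,b,c)$ be the duration for the triple $a,b,c$. Take $a<b<c<c'$ in $Y$, and consider the first round in which the election of some triple among them ends. None of the four vetoes in this round, at least one is in, and at least two are out. Every identifier that is in lies between every two that are out, since the election of these three ends now. So $a$ and $c'$ are out, while $b$ and $c$ are in. Hence $d(a,b,c')<d(a,b,c)$. Letting $c$ increase through $Y$ gives an infinite decreasing sequence in $\nat$, which is impossible.

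Let $N\ge2$. Choose $\ell\in Y$ and $X\subseteq Y$ of size $N$, with $X$ below $\ell$ if the largest identifier is elected, and above $\ell$ otherwise. Place $\ell$ at port 3 and any two identifiers of $X$ at ports 1 and 2. The outcome is $z$, so port 4 loses, and it must also lose under every deviation. It can deviate into $\mathit{wait}$. So $\ell$ must leave $\mathit{wait}$, after a number of rounds that depends only on $\ell$. From then on, the two processes must reach $\top$ whatever port 4 does. The continuations of $(f_x)_{x\in X}$ after this history therefore form a winning $N$-bounded program for $\cA$.
\end{proof}

\begin{remark}[Two ports]
Under an equilibrium program for $k=2$, a port wins against identifier $y$ if and only if it has some strategy that wins against $f_y$. This depends only on $y$. Restricting to a suitable infinite set of identifiers thus makes the set of winners constant. So item 1 decides the existence of equilibrium programs for two ports.
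\end{remark}

\section{Discussion, Extensions and Future Work}
\label{sec:discussion}
By \cref{lem:MC,rmk:hierarchy}, the positive instances of the four problems form a chain
\[
\textsc{LasVegas}\subsetneq\textsc{Id}\subsetneq\textsc{BoundedId}=\textsc{MonteCarlo}.
\]
The second inclusion is strict because decidability is lost exactly there. We close with the scope of the method and the questions it leaves open.

\subparagraph*{Private inputs and faults}
The recursion~\eqref{eq:recursion} can start from any finite set of scenarios. It therefore covers processes with private inputs from a finite set, under any promise that relates these inputs to the topology. A topology can also hand some ports to the environment, which models an unknown fixed set of Byzantine processes.

\subparagraph*{The number of ports}
When $k$ is part of the input and $|\actions|\ge2$, the transition table has at least $2^k$ entries, so our algorithm uses quasi-polynomial space. We do not know whether polynomial space suffices. We also do not treat programs that must work for unboundedly many ports.

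\subparagraph*{Weaker environments}
Our results on coins use an environment that sees the current actions. Against one that moves simultaneously, coins also serve to keep actions unpredictable, and \cref{lem:sound} no longer applies. For deterministic programs the two kinds of environment are equivalent.

\subparagraph*{Further equilibria}
\cref{thm:NE} leaves open the case of three ports, and that of parity objectives with prescribed winners. The conservative equilibria of~\cite{AG22} also remain to be studied for programs.

\begin{thebibliography}{99}
\bibitem{AG22} S.~Almagor and S.~Guendelman. Concurrent games with multiple topologies. In \emph{CONCUR}, 2022. arXiv:2207.02596.
\bibitem{Ang80} D.~Angluin. Local and global properties in networks of processors. In \emph{STOC}, 1980.
\bibitem{BBLM25} N.~Bertrand, P.~Bouyer, L.~Lapointe, and C.~Mascle. Reach together: How populations win repeated games. arXiv:2510.02984, 2025.
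\bibitem{BBM19} N.~Bertrand, P.~Bouyer, and A.~Majumdar. Concurrent parameterized games. In \emph{FSTTCS}, 2019.
\bibitem{BBM20} N.~Bertrand, P.~Bouyer, and A.~Majumdar. Synthesizing safe coalition strategies. In \emph{FSTTCS}, 2020.
\bibitem{BGG97} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.
\bibitem{BMV17} P.~Bouyer, N.~Markey, and S.~Vester. Nash equilibria in symmetric graph games with partial observation. \emph{Information and Computation}, 254:238--258, 2017.
\bibitem{BHMST26a} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S. Thejaswini. Randomise alone, reach as a team. arXiv:2603.07094, 2026.
\bibitem{BHMST26b} L.~Brice, T.~A. Henzinger, A.~Montaseri, A.~Shafiee, and K.~S. Thejaswini. Limit-sure winning in team games without shared randomness. arXiv:2610.13569, 2026.
\bibitem{Buc60} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.
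\bibitem{CDT17} B.~S. Chlebus, G.~De Marco, and M.~Talo. Naming a channel with beeps. \emph{Fundamenta Informaticae}, 2017. arXiv:1608.04174.
\bibitem{EF17} R.~Ehlers and B.~Finkbeiner. Symmetric synthesis. In \emph{FSTTCS}, 2017.
\bibitem{FH10} N.~Fijalkow and F.~Horn. The surprizing complexity of generalized reachability games. arXiv:1010.2420, 2010.
\bibitem{FS05} B.~Finkbeiner and S.~Schewe. Uniform distributed synthesis. In \emph{LICS}, 2005.
\bibitem{FGKS13} P.~Fraigniaud, M.~G\"o\"os, A.~Korman, and J.~Suomela. What can be decided locally without identifiers? In \emph{PODC}, 2013.
\bibitem{FL87} G.~N. Frederickson and N.~A. Lynch. Electing a leader in a synchronous ring. \emph{Journal of the ACM}, 34(1):98--115, 1987.
\bibitem{GK72} Y.~Gurevich and I.~Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Mathematical Journal}, 13:319--321, 1972.
\bibitem{IR90} A.~Itai and M.~Rodeh. Symmetry breaking in distributed networks. \emph{Information and Computation}, 88(1):60--87, 1990.
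\bibitem{LR81} D.~Lehmann and M.~O. Rabin. On the advantages of free choice: A symmetric and fully distributed solution to the dining philosophers problem. In \emph{POPL}, 1981.
\bibitem{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM Journal on Computing}, 24(6):1259--1277, 1995.
\bibitem{PR90} A.~Pnueli and R.~Rosner. Distributed reactive systems are hard to synthesize. In \emph{FOCS}, 1990.
\bibitem{RS14} J.-F. Raskin and O.~Sankur. Multiple-environment Markov decision processes. In \emph{FSTTCS}, 2014.
\bibitem{Rei84} J.~H. Reif. The complexity of two-player games of incomplete information. \emph{Journal of Computer and System Sciences}, 29(2):274--301, 1984.
\bibitem{ZCY26} R.~Zhang, R.~Combes, and S.~Yang. Symmetry breaking over multiway channels. arXiv:2611.09466, 2026.
\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200:135--183, 1998.
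\end{thebibliography}

\appendix
\section{Proof of \cref{thm:closed}}
\label{apx:closed}
We work in the identifier mode, with all topologies live and no deadlocks. Since scenarios of $K_N$ repeat no role, a winning $N$-bounded program exists if and only if $s_0\in W_\emptyset(K_N)$. We express this property of $N$ in monadic second-order logic (MSO) over the set $[N]$, with equality only. Let $U\ne\states$ and $K\subseteq K_N$.

\subparagraph*{Splitting is unnecessary}
We claim that $W_U(K)=U$ if and only if $K$ has a stuck subset. Let $L\subseteq K$ be stuck and let $\theta=(t,\vec v)\in L$. Renaming each $v_j$ to $r_j$ turns $L$ into an obstruction, so $W_U(K)=U$ by \cref{lem:sound}.

Conversely, suppose that $K$ has no stuck subset. We may assume $K\ne\emptyset$. Each nonempty $L\subseteq K$ has a state outside $U$ from which $\eve$ wins $\Lambda(U,L)$. Start in such a state with $L=K$, and alternate probes and transfers as in \cref{lem:complete}, keeping the original roles and always transferring to the state of the current $L$. The actual scenario stays in $L$, and $L$ shrinks finitely often. So this program wins, and $W_U(K)\ne U$.

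\subparagraph*{Overlapping stuck sets have a stuck union}
Let $L_1,L_2$ be stuck, let $\theta\in L_1\cap L_2$, and suppose that $\eve$ wins $\Lambda(U,L_1\cup L_2)$ from $s$. As the game is closed, each scenario has one successor under each colouring. Follow her strategy for as long as all scenarios of the union agree on the successor. During this time $\adam$ has no choice, in any of the three games. If they never disagree, the same colourings win $\Lambda(U,L_1)$.

Otherwise, at the first disagreement some scenario, say in $L_1$, has a different successor from $\theta$. Use the same colourings in $\Lambda(U,L_1)$ up to this point. Every move $s'$ of $\adam$ now shrinks $L_1$ to some $L_1'$, and shrinks the union to some $L'\supseteq L_1'$. Since her strategy wins for the union, $s'\in U$ or $s'\in W^+_U(L')\subseteq W^+_U(L_1')$. In both cases $L_1$ is not stuck, a contradiction.

\subparagraph*{Definability}
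A \emph{description} with parameters $X_1,\ldots,X_m$ is a Boolean combination $\beta$ of atoms $t=t'$, for $t'\in\topologies$, and $x_j\in X_i$. For each $m$ there are finitely many descriptions, up to equivalence. Given $X_1,\ldots,X_m\subseteq[N]$, it describes the set $K$ of scenarios $(t,\vec x)\in K_N$ that satisfy it. By downward induction on $U$, we compute for all $s$ and $\beta$ an MSO formula in $X_1,\ldots,X_m$, independent of $N$, that expresses $s\in W_U(K)$. The case $U=\states$ is trivial. Otherwise, by the induction hypothesis we can express membership in $W^+_U$ for every described set. It remains to express that $K$ has a stuck subset.

Let $L\subseteq K$ be stuck and let $(t,\vec x)\in L$. Consider the permutations of $[N]$ that preserve every $X_i$ and fix every $x_j$. The images of $L$ under them are stuck subsets of $K$ that contain $(t,\vec x)$, so their union is stuck. This union is invariant under these permutations. Hence membership of a scenario of $K_N$ in it depends only on its topology and on which of the sets $X_1,\ldots,X_m,\{x_1\},\ldots,\{x_k\}$ contain each of its roles. It therefore has a description with $k$ additional parameters. So it suffices to quantify over $k$ sets and take a finite disjunction over descriptions.

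For a described set $L$, being stuck is expressible. A positional strategy of $\eve$ is a tuple of partitions of $[N]$, one for each state. Each $L[s,c,s']$ is described using these partitions and the parameters of $L$. Emptiness, equality and inclusion of described sets are first-order properties. Whether the strategy wins from a given state is a Boolean function of these properties and of the memberships $s'\in W^+_U(L[s,c,s'])$. This completes the induction.

We obtain an MSO sentence that holds in $[N]$ if and only if $s_0\in W_\emptyset(K_N)$. Whether it holds for all $N\ge k$ is decidable, by the decidability of MSO on finite words~\cite{Buc60}. This decides \textsc{BoundedId}, and by \cref{lem:MC} also \textsc{MonteCarlo}. \hfill\qed

\end{document}
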